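\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LG}{\mathit{LG}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\um}{\underline{m}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The alternating property for the Links--Gould polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

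\begin{abstract}
Crowell and Murasugi showed that the coefficients of the Alexander polynomial of an alternating link alternate in sign. Ishii conjectured the same for the two-variable Links--Gould polynomial. In this paper, we prove Ishii's conjecture, and its analogue for the invariants of $\gl(m|1)$ for every $m$, by expanding these invariants into flat webs on Kauffman's state graph. A similar expansion bounds the Kashaev invariant of an alternating link by a power of its determinant. It follows that the volume conjecture implies the Vol-Det conjecture.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Links--Gould polynomial $\LG_L(t_0,t_1)\in\mathbb{Z}[t_0^{\pm1},t_1^{\pm1}]$ of an oriented link $L$ is a quantum invariant obtained from a one-parameter family of four-dimensional representations of $U_q(\gl(2|1))$ \cite{LG92,DKL99}. It is the case $m=2$ of a sequence of invariants $\LG_L^{m|1}$ associated with $\gl(m|1)$ \cite{DeW01}, whose first member is the Alexander polynomial $\Delta_L$. This paper concerns the signs of their coefficients.

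For an alternating link, the coefficients of $\Delta_L$ alternate in sign by Crowell \cite{Cro59} and Murasugi \cite{Mur58}. So do those of the Jones polynomial, by Thistlethwaite \cite{Thi87}. Ishii \cite{Ish06} conjectured that the Links--Gould polynomial of an alternating knot is alternating in the following sense.

\begin{dfn}
A Laurent polynomial $\sum a_{ij}t_0^it_1^j$ is \emph{alternating} if all non-zero numbers $(-1)^{i+j}a_{ij}$ have the same sign. The \emph{norm} $\|f\|$ of a Laurent polynomial $f$, in any number of variables, is the sum of the absolute values of its coefficients.
\end{dfn}

For example, a trefoil has
\[
\LG=1-t_0-t_1+t_0^2+2t_0t_1+t_1^2-t_0^2t_1-t_0t_1^2,
\]
which is alternating of norm $9$. Ishii's conjecture has been tested on large tables of knots, most recently by Garoufalidis--Li \cite{GLi24} and Garoufalidis--Li--Yu \cite{GLY26}. To our knowledge, it had not been proved. The difficulty is that the terms of the usual $R$-matrix state sum cancel even for alternating diagrams.

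Our first aim is to replace that state sum by one with as few terms as possible. For a connected diagram $D$, let $\tau(D)$ be the number of its Kauffman states. It equals the determinant $\det(L)$ when $D$ is alternating.

\begin{introthm}[Alternating property, see Theorem~\ref{thm:A}]\label{introA}
For any connected diagram $D$ of a link $L$ and any $m\geq1$,
\[
\|\LG^{m|1}_L\|\leq\tau(D)^m .
\]
If $D$ is alternating, then equality holds for every $m$, and $\LG_L(t_0,t_1)$ is alternating.
\end{introthm}

A link with a disconnected diagram is split and has $\LG_L=0$. Thus Theorem~\ref{introA} settles Ishii's conjecture for all alternating links. We do not address the log-concavity questions of \cite{GLY26}.

Our second aim concerns the Kashaev invariants $\langle L\rangle_N$. The volume conjecture \cite{Kas97,MM01} predicts that $\frac{2\pi}{N}\log|\langle L\rangle_N|$ tends to $\vol(L)$ for a hyperbolic link $L$. Garoufalidis and L\^e \cite{GL11} bounded this growth rate in terms of the crossing number. The Vol-Det conjecture of Champanerkar, Kofman and Purcell \cite{CKP16} predicts that $\vol(L)<2\pi\log\det(L)$ for every hyperbolic alternating link. It is known for some families, such as $2$-bridge links and alternating closed $3$-braids \cite{Bur18}. We prove its quantum counterpart.

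\begin{introthm}[Determinant bound for the Kashaev invariant, see Theorem~\ref{thm:B}]\label{introB}
If $L$ has a connected alternating diagram, then $|\langle L\rangle_N|\leq\det(L)^{N-1}$ for all $N\geq2$. If moreover $\det(L)\geq 2$, then
\[
\limsup_{N\to\infty}\frac{2\pi}{N}\log|\langle L\rangle_N|\leq2\pi\log(\det(L)-1).
\]
Hence every hyperbolic alternating link that satisfies the volume conjecture satisfies the Vol-Det conjecture.
\end{introthm}

We do not prove the Vol-Det conjecture unconditionally.

The strategy has a parallel in Yuasa's work \cite{Yua20} on the colored $\fsl_3$-Jones polynomial, which builds on Armond's \cite{Arm13}. Yuasa expands an invariant into flat webs and estimates the minimum degree of a flat web from its vertices and components. He then compares a clasped web with the diagram made of parallel strands, and adequacy turns this comparison into an equality. We make a similar comparison with the norm in place of the minimum degree. The parallel strands correspond to $m$ independent Kauffman states, and equality comes from the diagram being alternating.

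Several other ingredients have precedents. For $m=1$, our expansion is Kauffman's state sum \cite{Kau83}, whose relation to $\gl(1|1)$ goes back to \cite{KS91}. Exterior and braided Hopf algebras were used to construct Alexander-type invariants in \cite{Lop22,GK23}, and our basis is the usual trivialization of a Hopf module. The webs are those of \cite{Kup96,MOY98}. They were attached to bipartite graphs in \cite{DKS24,DKOPT25} and written as ladders in \cite{CKM14}.

In Section~\ref{sec:pre}, we fix notation for flat webs and for the representations we use. In Section~\ref{sec:size}, we estimate the number of colorings of a flat web; this is needed only for Theorem~\ref{introB}. In Section~\ref{sec:main}, we expand the invariants into flat webs and prove both theorems. Appendix~\ref{sec:app} contains the proofs of two algebraic lemmas.

\section{Flat webs and Kac modules}\label{sec:pre}
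Throughout, $m\geq1$, $N=m+1$ and $\um=\{1,\dots,m\}$. Quantum integers are always taken at $\xi=e^{\pi\sqrt{-1}/N}$:
\[
[a]=\frac{\sin(\pi a/N)}{\sin(\pi/N)},\qquad [a]!=[1]\cdots[a],\qquad \qb{a}{b}=\frac{[a]!}{[b]!\,[a-b]!}\quad(0\leq b\leq a\leq m).
\]
We have $[a]>0$ for $1\leq a\leq m$, $[N]=0$ and $[N-a]=[a]$. Therefore
\begin{equation}\label{eq:one}
\qb{m}{a}=1\qquad(0\leq a\leq m).
\end{equation}

Let $\Gamma$ be a finite plane bipartite graph with black and white vertices, possibly with multiple edges. Let $Z(\Gamma)$ be the number of its perfect matchings.

\begin{dfn}[Flat webs]
An \emph{$m$-web} on $\Gamma$ is a labeling $k=(k_e)$ of the edges by non-negative integers whose sum at each vertex is $m$. A \emph{coloring} of $k$ assigns to each edge a subset of $\um$ of size $k_e$, so that the subsets at each vertex partition $\um$. We write $\col(k)$ for the number of colorings, and set
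\[
w(k)=\prod_{b\text{ black}}\frac{[m]!}{\prod_{e\ni b}[k_e]!}.
\]
\end{dfn}

The edges carrying a given color form a perfect matching. Hence
\begin{equation}\label{eq:parallel}
\sum_k\col(k)=Z(\Gamma)^m .
\end{equation}

\begin{dfn}[The state graph]
Let $D$ be a connected link diagram with $c$ crossings. Cut it open at a point of an outer edge to get a $(1,1)$-tangle diagram $T$ in the strip $\mathbb{R}\times[0,1]$. The complement of $T$ has two unbounded and $c$ bounded regions, all simply connected. The \emph{state graph} $\Gamma_D$ has a black vertex for each crossing and a white vertex for each bounded region. It has an edge for each corner of a crossing that lies in a bounded region. We put $\tau(D)=Z(\Gamma_D)$.
\end{dfn}

The perfect matchings of $\Gamma_D$ are the Kauffman states. They correspond bijectively to the spanning trees of a checkerboard graph of $D$, and $\tau(D)=\det(L)=|\Delta_L(-1)|$ if $D$ is alternating \cite{Kau83}.

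We next recall $\LG^{m|1}$; see \cite{DeW01,GP10,KP17,Zha93}. Let $\varepsilon_1,\dots,\varepsilon_{m+1}$ be orthogonal, with $(\varepsilon_i,\varepsilon_i)=1$ for $i\leq m$ and $(\varepsilon_{m+1},\varepsilon_{m+1})=-1$. The Hopf superalgebra $U=U_q(\gl(m|1))$ is generated by its Cartan part and by $E_i,F_i$ ($1\leq i\leq m$), of which only $E_m,F_m$ are odd. Let $k_i$ act on weight $\mu$ by $q^{(\varepsilon_i-\varepsilon_{i+1},\mu)}$. We use the coproduct
\[
\Delta(E_i)=E_i\otimes k_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+k_i^{-1}\otimes F_i .
\]
We treat $q$, $s=q^{-\alpha}$ and $q^{\alpha^2}$ as independent variables. A \emph{signed monomial} is $\pm1$ times a Laurent monomial in them. Each occurrence of the symbol $*$ denotes some signed monomial. Weight vectors are always assumed to be homogeneous for the parity.

Define the odd root vectors by
\[
\psi_m=F_m,\qquad \psi_j=F_j\psi_{j+1}-q^{-1}\psi_{j+1}F_j\quad(j<m).
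\]
For $I\subset\um$, let $\psi_I$ be the product of the $\psi_j$, $j\in I$, in increasing order. Let $V_+$ be the Kac module of highest weight $\alpha\varepsilon_{m+1}$, and let $V_-$ be its dual. We use two standard facts.
\begin{itemize}
\item[(K1)] The module $V_\pm$ is irreducible. Its highest weight vector $v_\pm$ satisfies $F_iv_\pm=0$ for $i<m$, and the vectors $\psi_Iv_\pm$ form a basis. They have distinct weights, and $\wt(v_+)+\wt(v_-)+\wt(\psi_{\um})=0$.
\item[(K2)] The twist acts on $V_\pm$ by a signed monomial. The braiding sends $v_\pm\otimes x$ to $*\,x\otimes v_\pm$ for every weight vector $x$.
\end{itemize}
The last statement holds because the $R$-matrix is its Cartan part times $1+\cdots$, where every further term has a raising operator in its first factor.

Color $T$ by $V_+$. The Reshetikhin--Turaev functor sends $T$ to a scalar. Up to a signed monomial correcting the framing, this scalar is $\LG^{m|1}_L(s,q)$. For $m=2$, it is written in the variables $t_0=q^{-2\alpha}$ and $t_1=q^{2\alpha+2}$, which does not change its norm. With $\Delta_L$ in the Conway normalization, Kohli \cite{Koh16} and Kohli--Patureau-Mirand \cite{KP17} proved, respectively,
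\begin{equation}\label{eq:special}
\LG_L(t,t^{-1})=\Delta_L(t)^2,\qquad \LG_L^{m|1}(s,-1)=\Delta_L(s^2)^m .
\end{equation}

\begin{lem}[Splitting formulas]\label{lem:split}
We have $\psi_I\psi_J=*\,\psi_{I\cup J}$ if $I\cap J=\emptyset$, and $\psi_I\psi_J=0$ otherwise. Let $x$ be a weight vector with $F_ix=0$ for all $i<m$, and let $y$ be any vector of a weight module. Then
\begin{align}
\psi_K(x\otimes y)&=\sum_{A\sqcup B=K}*\,\psi_Ax\otimes\psi_By,\label{eq:S1}\\
\psi_Kx\otimes y&=\sum_{A\sqcup B=K}*\,\psi_A(x\otimes\psi_By),\label{eq:S2}\\
x\otimes\psi_Ky&=\sum_{A\sqcup B=K}*\,\psi_A(\psi_Bx\otimes y).\label{eq:S3}
\end{align}
\end{lem}
\begin{proof}
See Appendix~\ref{sec:app}.
\end{proof}

Finally, we recall the Kashaev invariant. Let $V$ be the irreducible $U_\xi(\fsl_2)$-module of highest weight $m$, with $\Delta(F)=F\otimes1+K^{-1}\otimes F$. It is self-dual, has a basis $v,Fv,\dots,F^mv$, and $F^N$ acts as zero on all its tensor powers. The statement (K2) holds for $V$ if $*$ is read as a complex number of modulus one. By Murakami--Murakami \cite{MM01}, $|\langle L\rangle_N|$ is the modulus of the scalar assigned to $T$ colored by $V$.

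\begin{lem}\label{lem:split2}
Let $x,y$ be weight vectors in tensor powers of $V$, and let $0\leq k\leq m$. With $*$ denoting numbers of modulus one and all sums taken over $a+b=k$,
\begin{gather*}
F^k(x\otimes y)=\sum*\qb{k}{a}F^ax\otimes F^by,\qquad
F^kx\otimes y=\sum*\qb{k}{a}F^a(x\otimes F^by),\\
x\otimes F^ky=\sum*\qb{k}{a}F^a(F^bx\otimes y).
\end{gather*}
\end{lem}
\begin{proof}
See Appendix~\ref{sec:app}.
\end{proof}

\section{The number of colorings of flat webs}\label{sec:size}
In this section, we bound the number of colorings of a flat web from below by a product over its vertices. We begin with webs in the form of ladders.

A \emph{row} is an element $a\in\{0,\dots,m\}^n$, whose entries we think of as the contents of $n$ boxes. A \emph{transfer} moves $k$ units from a box $i$ to an adjacent box, so that the result is again a row. Its \emph{weight} is $\qb{a_i}{k}$. A \emph{ladder} is a sequence of transfers that starts and ends at the same row $a^0=(m,\dots,m,0,\dots,0)$. A \emph{coloring} of a ladder replaces each entry of each row by a subset of $\um$ of that size. We require that every transfer moves $k$ elements of its source, none of which is already in its target, and changes nothing else.

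\begin{lem}\label{lem:ladder}
The number of colorings of a ladder is at least the product of the weights of its transfers.
\end{lem}
\begin{proof}
We construct two vector spaces graded by rows. Each carries operators $F_i$, moving one unit from box $i$ to box $i+1$, and $E_i$, moving one unit back. On vectors of degree $a$ they will satisfy
\begin{equation}\label{eq:EF}
E_iF_j-F_jE_i=\delta_{ij}[a_i-a_{i+1}].
\end{equation}

For the first space, take the span of all $a\in\mathbb{Z}_{\geq0}^n$. Let $F_i$ move a unit with coefficient $[a_i]$, and let $E_i$ move a unit with coefficient $[a_{i+1}]$. The relation \eqref{eq:EF} is immediate for $i\neq j$. For $i=j$, it is the identity $[a][b+1]-[b][a+1]=[a-b]$. Since $[N]=0$, the vectors having an entry at least $N$ span an invariant subspace. Let $\mathcal{P}$ be the quotient. On $\mathcal{P}$, the operators $F_i^k/[k]!$ and $E_i^k/[k]!$ perform transfers, with coefficient equal to the weight.

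For the second space, let $\mathcal{S}_1$ have basis $\{0,1\}^n$. Let $f_i$ and $e_i$ move a unit into the adjacent box if that box is empty, and act by zero otherwise. Let $\kappa_i$ act by $\xi^{a_i-a_{i+1}}$. This is the exterior algebra of the vector representation of $U_\xi(\fsl_n)$. Its tensor power $\mathcal{S}=\mathcal{S}_1^{\otimes m}$ has a basis indexed by $n$-tuples of subsets of $\um$, and \eqref{eq:EF} holds for
\[
E_i=\sum_{c=1}^m1^{\otimes(c-1)}\otimes e_i\otimes\kappa_i^{\otimes(m-c)},\qquad
F_i=\sum_{c=1}^m(\kappa_i^{-1})^{\otimes(c-1)}\otimes f_i\otimes1^{\otimes(m-c)}.
\]
The summands of $E_i$ have square zero and $\xi^{2}$-commute, and likewise for $F_i$. Hence $E_i^k/[k]!$ and $F_i^k/[k]!$ send a basis vector to a sum over all permitted ways of moving $k$ elements, each with a power of $\xi$ as its coefficient.

In both spaces, the part of degree $a^0$ is a line killed by every $E_i$. A ladder gives a product of divided powers that preserves this line. The scalar by which it acts can be computed from \eqref{eq:EF} alone, by moving all $E_i$ to the right. So it is the same in the two spaces. In $\mathcal{P}$, it is the product of the weights. In $\mathcal{S}$, it is a sum of numbers of modulus one, one for each coloring.
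\end{proof}

\begin{prop}\label{prop:size}
Every $m$-web $k$ on a plane bipartite graph satisfies $w(k)\leq\col(k)$.
\end{prop}
\begin{proof}
Isotope the graph so that all edges leave black vertices upward, enter white vertices from below, and have finitely many local extrema. Make each maximum a new white vertex and each minimum a new black vertex. An edge labeled $k_e$ becomes a path labeled $k_e,m-k_e,\dots,k_e$. This changes neither $\col(k)$ nor, by \eqref{eq:one}, $w(k)$. Now every edge is monotone, and we may assume that the vertices have distinct heights.

We sweep upward and build a ladder. At each height we keep one box for each edge met, in the correct order, together with sufficiently many \emph{spare} boxes, each full or empty. A spare box can be exchanged with a neighbor by one transfer, namely $(a,0)\to(0,a)$ or $(m,a)\to(a,m)$, or their mirror images. Such a transfer has weight one by \eqref{eq:one}, and there is exactly one way to perform it on subsets. So spare boxes can be moved freely.

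At a black vertex of degree $d$, bring one full and $d-1$ empty spare boxes into position. Distribute the contents of the full box by successive transfers. The product of their weights is $[m]!/\prod_e[k_e]!$. At a white vertex, empty the boxes of its edges successively into one of them. These transfers have weight one and leave only spare boxes.

Start with sorted spare boxes, and sort them again at the end. We obtain a ladder whose colorings are those of $k$ and whose total weight is $w(k)$. Lemma~\ref{lem:ladder} completes the proof.
\end{proof}

\begin{rmk}
Let $m=3$ and let all $k_e=1$. Then $k$ is a flat $\fsl_3$-web, and $w(k)=[2]^{v/2}$, where $v$ is the number of vertices. This is the counterpart, at a root of unity, of the term $v/4$ in Yuasa's degree estimate \cite[Section~3]{Yua20}.
\end{rmk}

\begin{cor}\label{cor:strict}
If $Z(\Gamma)\geq2$, then $w(k)\leq(Z(\Gamma)-1)^m$ for every $m$-web $k$ on $\Gamma$.
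\end{cor}
\begin{proof}
Choose an edge $e=bu$ that lies in $Z_1>0$ perfect matchings and is missed by $Z_0>0$ of them. Redraw $\Gamma$ with $e$ on the outer face. Take $n$ copies of $\Gamma$ and replace the edges $b_iu_i$ by edges $b_iu_{i+1}$, for $i\in\mathbb{Z}/n$. The result $\Gamma_n$ is planar and bipartite.

Each copy has as many black as white vertices. So a perfect matching of $\Gamma_n$ uses either all the new edges or none of them, and $Z(\Gamma_n)=Z_0^n+Z_1^n$. The web $k$ lifts to $\Gamma_n$. Proposition~\ref{prop:size} and \eqref{eq:parallel} give $w(k)^n\leq(Z_0^n+Z_1^n)^m$. Letting $n\to\infty$, we get $w(k)\leq\max\{Z_0,Z_1\}^m\leq(Z(\Gamma)-1)^m$.
\end{proof}

\section{The alternating property of the Links--Gould polynomial}\label{sec:main}
Let $D$ be a connected diagram of a link $L$, and let $T$ be the corresponding $(1,1)$-tangle diagram. The following expansion is the main step.

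\begin{prop}\label{prop:expansion}
\begin{enumerate}
\item $\LG_L^{m|1}$ is a sum of at most $\tau(D)^m$ signed monomials.
\item $|\langle L\rangle_N|\leq\sum_kw(k)$, where $k$ runs over the $m$-webs on $\Gamma_D$.
\end{enumerate}
\end{prop}
\begin{proof}
The proof is given after Lemma~\ref{lem:slice}.
\end{proof}

After a planar isotopy, $T$ is a stack of horizontal slices. Each slice consists of vertical strands and one crossing, cup or cap. The two strands at a crossing may have any orientations. A horizontal line between slices that meets $n$ strands is divided into $n+1$ intervals, which we call \emph{gaps}.

\begin{dfn}\label{dfn:history}
A \emph{history of level $m$} labels all gaps by integers in $\{0,\dots,m\}$. The rightmost gap at every height has label $0$, and so do both gaps at the bottom and both gaps at the top. Reading upward, a slice changes only the labels of the gaps next to its crossing, cap or cup, by the following rules, in which $a,b,c\geq0$:
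\begin{align*}
\text{crossing:}&\quad(x,\ a+b+c,\ y)\longrightarrow(x+a,\ b,\ c+y),\\
\text{cap:}&\quad(x,\ m,\ y)\longrightarrow(x+y),\\
\text{cup:}&\quad(y)\longrightarrow(a,\ 0,\ c+y),\qquad a+c=m.
\end{align*}
We label the left, top, right and bottom corners of the crossing by $a$, $b$, $c$ and $m-a-b-c$, respectively.

A \emph{colored history} is defined in the same way with subsets of $\um$ as labels, with $\emptyset$ and $\um$ in place of $0$ and $m$, and with disjoint unions in place of sums.
\end{dfn}

A colored history is the same thing as an $m$-tuple of histories of level $1$, one for each color.

\begin{lem}\label{lem:history}
The corner labels of a history of level $m$ vanish in the unbounded regions and form an $m$-web on $\Gamma_D$. They determine the history. In particular, there are at most $\tau(D)^m$ colored histories.
\end{lem}
\begin{proof}
For a region $R$, form a graph $G_R$ as follows. It has a vertex for each cup, cap and corner on the boundary of $R$. It has an edge for each maximal vertical run of gaps of $R$ between such vertices. This graph is homotopy equivalent to $R$, so it is a tree. If $R$ is unbounded, then $G_R$ also has two free ends, both labeled $0$.

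For an edge $e$ with label $x$, put $h(e,p)=x$ at its upper endpoint $p$, and $h(e,p)=m-x$ at its lower endpoint. Let $k(p)$ be the corner label if $p$ is a corner, and $0$ otherwise. The rules of Definition~\ref{dfn:history} imply that, at every vertex $p$,
\begin{equation}\label{eq:vertex}
k(p)+\sum_{e\ni p}h(e,p)=m .
\end{equation}
Indeed, the left-hand side has the following values.
\begin{itemize}
\item Inside a cup it is $m-0$, and inside a cap it is $m$.
\item Outside a cup it is $y+(m-a)+(m-c-y)$.
\item Outside a cap it is $x+y+(m-x-y)$.
\item At a left corner it is $a+x+(m-x-a)$, and similarly at a right corner.
\item At a top corner it is $b+(m-b)$.
\item At a bottom corner it is $(m-a-b-c)+(a+b+c)$.
\end{itemize}

Suppose that $R$ is bounded, and add \eqref{eq:vertex} over all vertices of $G_R$. Each edge contributes $m$, and a tree has one more vertex than it has edges. So the corner labels in $R$ add up to $m$. The labels at each crossing also add up to $m$, and there are as many crossings as bounded regions. Hence the labels in the unbounded regions vanish, and we obtain an $m$-web.

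Now let $R$ be any region, and remove an edge from $G_R$. Adding \eqref{eq:vertex} over one of the two remaining components expresses the label of that edge in terms of corner labels. So the corner labels determine the history. For level $1$, this injects the histories into the perfect matchings of $\Gamma_D$, which gives the last assertion.
\end{proof}

We now attach a vector to each labeling of the gaps at a given height. Let $v_1,\dots,v_n\in\{v_+,v_-\}$ be the highest weight vectors of the modules on the $n$ strands. For subsets $I_0,\dots,I_n$ of $\um$, put
\[
|I_0,\dots,I_n\rangle=\psi_{I_0}\Bigl(v_1\otimes\psi_{I_1}\bigl(v_2\otimes\cdots\psi_{I_{n-1}}(v_n\otimes\psi_{I_n}1)\cdots\bigr)\Bigr),
\]
where $1$ spans the trivial module. Thus $\psi_{I_j}$ acts on all strands to the right of the $j$-th gap, and the vector is zero unless $I_n=\emptyset$.

\begin{lem}\label{lem:slice}
The operator of a slice sends $|I_0,\dots,I_n\rangle$ to $\kappa\sum*\,|I'\rangle$. Here $I'$ runs once over the labelings obtained from $I$ by the colored rule for that slice. The constant $\kappa$ is $1$ for a crossing. Otherwise it depends only on whether the slice contains a cup or a cap, and on its direction.
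\end{lem}
\begin{proof}
The operator is a module map. It therefore commutes with every $\psi_{I_j}$ whose gap lies to the left of the strands involved, or to the left of the gap in which a cup appears.

Consider first a crossing or a cap, with adjacent labels $(X,K,Y)$. The relevant part of the vector is
\[
\psi_X\bigl(v\otimes\psi_K(v'\otimes y)\bigr),\qquad y=\psi_Y(\cdots),
\]
where $v,v'$ are highest weight vectors. We compute the image of $v\otimes\psi_K(v'\otimes y)$ and apply $\psi_X$ afterwards.

\emph{The braiding.} We apply \eqref{eq:S1}, then (K2), then \eqref{eq:S2}:
\begin{align*}
v\otimes\psi_K(v'\otimes y)&=\sum_{H\sqcup C=K}*\,v\otimes\psi_Hv'\otimes\psi_Cy\\
&\longmapsto\sum_{H\sqcup C=K}*\,\psi_Hv'\otimes v\otimes\psi_Cy\\
&=\sum_{A\sqcup B\sqcup C=K}*\,\psi_A\bigl(v'\otimes\psi_B(v\otimes\psi_Cy)\bigr).
\end{align*}

\emph{The inverse braiding.} By (K2), it sends $x\otimes v'$ to $*\,v'\otimes x$. We apply \eqref{eq:S3}, then this formula, then \eqref{eq:S2}:
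\begin{align*}
v\otimes\psi_K(v'\otimes y)&=\sum_{A\sqcup H=K}*\,\psi_A(\psi_Hv\otimes v'\otimes y)\\
&\longmapsto\sum_{A\sqcup H=K}*\,\psi_A(v'\otimes\psi_Hv\otimes y)\\
&=\sum_{A\sqcup B\sqcup C=K}*\,\psi_A\bigl(v'\otimes\psi_B(v\otimes\psi_Cy)\bigr).
\end{align*}
In both cases, $\psi_X\psi_A$ and $\psi_C\psi_Y$ are signed monomial multiples of $\psi_{X\sqcup A}$ and $\psi_{C\sqcup Y}$, and vanish if the sets overlap. This is the rule for a crossing.

\emph{A cap.} Expand by \eqref{eq:S1} as above. By (K1), the vector $v\otimes\psi_Hv'$ has weight zero only for $H=\um$. So the cap kills all other terms. Let $\kappa$ be its value on $v\otimes\psi_{\um}v'$. The full vector is sent to $\kappa*\psi_X\psi_Y(\cdots)$ if $K=\um$, and to zero otherwise. This is the rule for a cap.

\emph{A cup.} It inserts an invariant vector $z\in V_\epsilon\otimes V_{-\epsilon}$ to the left of $y=\psi_Y(\cdots)$. Let $v,v'$ be the highest weight vectors of the two factors. By \eqref{eq:S2}, every vector of $V_\epsilon\otimes V_{-\epsilon}$ has the form $\sum_I\psi_I(v\otimes u_I)$. A dimension count shows that the $u_I$ are unique.

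For $z$, the equation $\psi_jz=0$ forces $u_I=0$ whenever $j\notin I$. So $z=\psi_{\um}(v\otimes u)$. Since $z$ has weight zero, (K1) gives $u=\kappa v'$ for a scalar $\kappa$. The vector $v\otimes v'$ is killed by $F_i$ for $i<m$. Hence \eqref{eq:S2} gives
\[
z\otimes y=\kappa\sum_{A\sqcup C=\um}*\,\psi_A(v\otimes v'\otimes\psi_Cy).
\]
This is the rule for a cup.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
(1) Apply the slices of $T$ in turn to $|\emptyset,\emptyset\rangle$, and take the coefficient of $|\emptyset,\emptyset\rangle$ in the basis $\{|I,\emptyset\rangle\}$ at the top. By Lemma~\ref{lem:slice}, the scalar assigned to $T$ is
\begin{equation}\label{eq:sum}
\kappa(T)\sum_{\text{colored histories}}*\ ,
\end{equation}
where $\kappa(T)$ is the product of the constants of all cups and caps. By Lemma~\ref{lem:history}, it remains to show that $\kappa(T)$ is a signed monomial.

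Denote the four constants by $\kappa^\cap_\to$, $\kappa^\cap_\leftarrow$, $\kappa^\cup_\to$ and $\kappa^\cup_\leftarrow$. Apply \eqref{eq:sum} to the two zigzags and to a curl on the right of an upward strand. Each of these diagrams has $\tau=1$, so the sum has at most one term. The scalars assigned to them are $1$, $1$ and a twist. Hence
\[
\kappa^\cap_\to\kappa^\cup_\to,\qquad\kappa^\cap_\leftarrow\kappa^\cup_\leftarrow,\qquad\kappa^\cap_\to\kappa^\cup_\leftarrow
\]
are signed monomials, and then so is $\kappa^\cap_\leftarrow\kappa^\cup_\to$. Since $T$ has as many cups as caps, $\kappa(T)$ is a signed monomial.

(2) We repeat the argument for the $U_\xi(\fsl_2)$-module $V$. Labels are now integers, $\psi_I$ is replaced by $F^a$, and $*$ denotes a number of modulus one. We use Lemma~\ref{lem:split2} in place of Lemma~\ref{lem:split}. The product $F^aF^b$ acts as zero when $a+b>m$, so only labels in $\{0,\dots,m\}$ occur.

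In the proof of Lemma~\ref{lem:slice}, the vector $v\otimes F^hv'$ has weight zero only for $h=m$. The equation $Fz=0$ gives $z=\kappa F^m(v\otimes v')$ as before. The only other change is the appearance of binomial coefficients. At a cup, the coefficient is $\qb{m}{a}=1$. At a crossing of either sign, the product of the two binomial coefficients is
\[
\frac{[a+b+c]!}{[a]!\,[b]!\,[c]!}=\frac{[m]!}{[a]!\,[b]!\,[c]!\,[m-a-b-c]!},
\]
by \eqref{eq:one}. So a history with corner labels $k$ contributes $*\,w(k)$, and \eqref{eq:sum} becomes $\kappa(T)\sum*\,w(k)$, summed over the histories of level $m$.

The state graph of a zigzag is empty, and that of the curl is a single edge. Each has a unique $m$-web, and this web has $w=1$. As in (1), it follows that $|\kappa(T)|=1$. By Lemma~\ref{lem:history}, distinct histories give distinct $m$-webs. The triangle inequality finishes the proof.
\end{proof}

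\begin{thm}\label{thm:A}
Let $D$ be a connected diagram of a link $L$ with $\mu$ components. Then $\|\LG_L^{m|1}\|\leq\tau(D)^m$ for all $m\geq1$. If $D$ is alternating, then
\[
\|\LG_L^{m|1}\|=\det(L)^m,
\]
and the coefficients of $\LG_L=\sum a_{ij}t_0^it_1^j$ satisfy $(-1)^{i+j+\mu-1}a_{ij}\geq0$.
\end{thm}
\begin{proof}
The inequality follows from Proposition~\ref{prop:expansion}~(1). Let $D$ be alternating, so that $\tau(D)=\det(L)$. By \eqref{eq:special},
\[
\det(L)^m=\bigl|\LG_L^{m|1}(\sqrt{-1},-1)\bigr|\leq\|\LG_L^{m|1}\|\leq\det(L)^m .
\]
In the Conway normalization, $\Delta_L(-1)^2=(-1)^{\mu-1}\det(L)^2$. Using \eqref{eq:special} again, we obtain
\[
\sum_{i,j}(-1)^{i+j+\mu-1}a_{ij}=(-1)^{\mu-1}\LG_L(-1,-1)=\det(L)^2=\sum_{i,j}|a_{ij}| .
\]
Hence every summand on the left is non-negative.
\end{proof}

\begin{thm}\label{thm:B}
Let $D$ be a connected diagram of a link $L$ with $c$ crossings, and let $N\geq2$. Then $|\langle L\rangle_N|\leq\tau(D)^{N-1}$. If $\tau(D)\geq2$, then also
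\[
|\langle L\rangle_N|\leq N^{4c}\,(\tau(D)-1)^{N-1}.
\]
If $L$ is hyperbolic and alternating and satisfies the volume conjecture, then $\vol(L)<2\pi\log\det(L)$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:expansion}~(2), Proposition~\ref{prop:size} and \eqref{eq:parallel} give
\[
|\langle L\rangle_N|\leq\sum_kw(k)\leq\sum_k\col(k)=\tau(D)^{N-1}.
\]
The graph $\Gamma_D$ has at most $4c$ edges, so it carries at most $N^{4c}$ different $m$-webs. The second bound follows from Corollary~\ref{cor:strict}.

A hyperbolic link is not split, so an alternating diagram of it is connected and has $\tau(D)=\det(L)$. Assume the volume conjecture for $L$. The first bound and $\vol(L)>0$ force $\det(L)\geq2$. The second bound then gives $\vol(L)\leq2\pi\log(\det(L)-1)$.
\end{proof}

\appendix
\section{Formulas for root vectors}\label{sec:app}
The relations in the next lemma are standard; compare \cite{Zha93}. We check them in our conventions.

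\begin{lem}\label{lem:relations}
\begin{enumerate}
\item $F_i\psi_l=*\,\psi_lF_i$ for $l\leq i<m$.
\item $\psi_j^2=0$, and $\psi_i\psi_j=-q^{-1}\psi_j\psi_i$ for $i<j$.
\item With $\kappa_j=(k_j\cdots k_m)^{-1}$, we have
\[
\Delta(\psi_j)\in\psi_j\otimes1+\kappa_j\otimes\psi_j+\sum_{j\leq i<m}UF_i\otimes U .
\]
\end{enumerate}
\end{lem}
\begin{proof}
For $i<m$, let $D_i(x)=F_ix-k_i^{-1}xk_iF_i$ be the adjoint action of $F_i$. It satisfies
\[
D_i(xy)=D_i(x)y+k_i^{-1}xk_iD_i(y).
\]
We have $k_j^{-1}\psi_{j+1}k_j=q^{-1}\psi_{j+1}$ and $k_j^{-1}\psi_jk_j=q\psi_j$. In particular, $\psi_j=D_j(\psi_{j+1})$.

(1) Under the adjoint action of $U_q(\fsl_m)$, the element $F_m$ is a highest weight vector. The defining relations of $U$ give $D_{m-1}^2(F_m)=0$ and $D_i(F_m)=0$ for $i<m-1$. So $F_m$ generates an $m$-dimensional fundamental representation with basis $\psi_m,\dots,\psi_1$. Hence $D_i(\psi_l)=0$ for $l\neq i+1$, which implies (1).

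(2) The relation $\psi_m^2=0$ is a defining relation of $U$. Suppose that $\psi_{j+1}^2=0$. Applying $D_j$ once gives $\psi_j\psi_{j+1}+q^{-1}\psi_{j+1}\psi_j=0$. Applying it again gives $(q+q^{-1})\psi_j^2=0$. For $i+1<j$, the operator $D_i$ turns the relation for the pair $(i+1,j)$ into that for the pair $(i,j)$.

(3) This is clear for $j=m$. Suppose that it holds for $j+1$, and expand
\[
\Delta(\psi_j)=\Delta(F_j)\Delta(\psi_{j+1})-q^{-1}\Delta(\psi_{j+1})\Delta(F_j).
\]
The error term of $\Delta(\psi_{j+1})$ contributes only to the error term for $j$. The two main terms contribute
\[
\psi_j\otimes1+\kappa_j\otimes\psi_j+(k_j^{-1}\psi_{j+1}-q^{-1}\psi_{j+1}k_j^{-1})\otimes F_j+(F_j\kappa_{j+1}-q^{-1}\kappa_{j+1}F_j)\otimes\psi_{j+1}.
\]
The third summand is zero, and the fourth lies in $UF_j\otimes U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
The formula for $\psi_I\psi_J$ follows from Lemma~\ref{lem:relations}~(2). Call a weight vector $x$ \emph{$j$-admissible} if $F_ix=0$ for $j\leq i<m$. For such $x$, Lemma~\ref{lem:relations}~(3) gives
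\begin{equation}\label{eq:three}
\psi_j(x\otimes y)=\psi_jx\otimes y+*\,x\otimes\psi_jy .
\end{equation}
By Lemma~\ref{lem:relations}~(1), both $x$ and $\psi_jx$ are $j'$-admissible for every $j'\geq j$.

We prove \eqref{eq:S1}--\eqref{eq:S3} for all $(\min K)$-admissible $x$, by induction on $|K|$. They are trivial for $K=\emptyset$. Let $j=\min K$ and $K'=K\setminus\{j\}$. By \eqref{eq:three},
\begin{align*}
\psi_K(x\otimes y)&=*\,\psi_{K'}(\psi_jx\otimes y)+*\,\psi_{K'}(x\otimes\psi_jy),\\
x\otimes\psi_Ky&=*\,\psi_j(x\otimes\psi_{K'}y)+*\,\psi_jx\otimes\psi_{K'}y .
\end{align*}
Applying the induction hypothesis to each term gives \eqref{eq:S1} and \eqref{eq:S3}. For \eqref{eq:S2}, the induction hypothesis gives
\[
\psi_Kx\otimes y=*\,\psi_{K'}(\psi_jx)\otimes y=\sum_{A\sqcup B=K'}*\,\psi_A(\psi_jx\otimes\psi_By).
\]
By \eqref{eq:three}, $\psi_jx\otimes\psi_By=\psi_j(x\otimes\psi_By)+*\,x\otimes\psi_j\psi_By$. In all three formulas, each decomposition of $K$ appears exactly once.
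\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split2}]
Put $P=F\otimes1$, $Q=K^{-1}\otimes F$ and $\omega=\xi^2$. Then $\Delta(F)=P+Q$ and $QP=\omega PQ$. Let $\binom{k}{a}_\omega$ be the Gaussian binomial coefficient, which has modulus $\qb{k}{a}$. The $q$-binomial theorem and Gauss's inversion formula give
\[
\Delta(F)^k=\sum_{a+b=k}\binom{k}{a}_{\!\omega}P^aQ^b,\qquad
P^k=\sum_{a+b=k}(-1)^b\omega^{b(b-1)/2}\binom{k}{a}_{\!\omega}\Delta(F)^aQ^b .
\]
The same identities hold with $P$ and $Q$ exchanged and $\omega$ inverted. On weight vectors, $P^b(x\otimes y)=F^bx\otimes y$ and $Q^b(x\otimes y)=*\,x\otimes F^by$. Applying the identities to $x\otimes y$ gives the three formulas.
\end{proof}

\end{document}
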